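\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Cp}{\operatorname{C}_{\mathrm{p}}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\afin}{\alpha_2^{\mathrm{fin}}}
\newcommand{\agame}{\alpha_2^{\mathrm{game}}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

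\title[Sheaf amalgamations that imply $\alpha_1$]{The sheaf amalgamations that imply $\alpha_1$\\ in topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amalgamation of convergent sequences, $\alpha_1$ space, $\alpha_{1.5}$ space, rectifiable space, unbounded tower}
\subjclass{54A20, 54H11, 54C35, 03E17}

\begin{document}

\begin{abstract}
Tsaban and Zdomskyy proved that every $\alpha_{1.5}$ topological group is $\alpha_1$.
We determine exactly which patterns of amalgamation can replace $\alpha_{1.5}$ in their theorem.
It suffices that every sheaf of convergent sequences has a convergent diagonal, as in $\alpha_4$, whose growth is bounded by one fixed function, however large.
This holds in all rectifiable spaces.
For every pattern that does not force such diagonals, Martin's Axiom yields a Fr\'echet--Urysohn counterexample.
For analytic and coanalytic patterns we prove a dichotomy in ZFC: each of them implies $\alpha_1$ in topological groups, or follows from the version of $\alpha_2$ for finite sets.
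Consequently, $\alpha_1$ and $\alpha_2$ are the only nontrivial properties of function spaces $\Cp(X)$ defined by such patterns.
We also solve a problem of Tsaban and Zdomskyy on the $\alpha_2$ game, and show that their theorem consistently fails for paratopological groups.
\end{abstract}

\maketitle

\section{Bounded amalgamations in topological groups}

Let $\N=\{1,2,\dots\}$. \emph{Almost all} means all but finitely many, and $A\as B$ means that $A\sm B$ is finite.
A family $(x_p)_{p\in P}$ in a topological space \emph{converges to $z$ along} a set $A\sub P$ if each neighborhood of $z$ contains $x_p$ for almost all $p\in A$.
An \emph{array at $z$} is a family $(x_{nm})_{(n,m)\in\N^2}$ with $\lim_m x_{nm}=z$ for every $n$.
It is a \emph{sheaf} if its entries are pairwise distinct and different from $z$.
Convergence of an array at $z$ always refers to the point $z$.
For $A\sub\N^2$, $n,j\in\N$ and $f\in\NN$, we write
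\[
A_n=\set{m}{(n,m)\in A},\qquad K_j=\set{(n,m)}{n\le j},\qquad U_f=\set{(n,m)}{m\ge f(n)},
\]
and $x[A]=\set{x_p}{p\in A}$.

\begin{defn}
A \emph{pattern} is a family $\cA$ of subsets of $\N^2$ that is closed under taking supersets.
A topological space is $\alpha(\cA)$ if each sheaf in it converges along some member of $\cA$.
\end{defn}

The properties $\alpha_1,\dots,\alpha_4$ of Arhangel'ski\u{\i} \cite{Ar72,Ar81}, and the property $\alpha_{1.5}$ of Nyikos \cite{Ny}, are obtained from the patterns of all sets $A$ such that:
\begin{itemize}
\item[($\alpha_1$)] every section $A_n$ is cofinite;
\item[($\alpha_{1.5}$)] infinitely many sections are cofinite;
\item[($\alpha_2$)] every section is infinite;
\item[($\alpha_3$)] infinitely many sections are infinite;
\item[($\alpha_4$)] infinitely many sections are nonempty.
\end{itemize}
These five patterns are Borel subsets of the Cantor space $P(\N^2)$.
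The patterns underlying the Ramsey property \cite{NS} and the properties $\alpha_{2^-}$ and $\alpha_{3^-}$ \cite{TZ} are analytic.

Consistently, there are $\alpha_{1.5}$ spaces that are not $\alpha_1$ \cite{Ny}, and $\alpha_2$ topological groups that are not $\alpha_{1.5}$ \cite{Sh90}.
Shakhmatov \cite{Sh02} asked whether a topological group can distinguish $\alpha_{1.5}$ from $\alpha_1$.
Shibakov \cite{Shi} had shown that a Fr\'echet--Urysohn group cannot.
Sakai \cite{Sa} showed the same for the groups $\Cp(X)$ of continuous real functions with the pointwise topology.
Tsaban and Zdomskyy \cite[Theorem~1.2]{TZ} settled the question by proving that all $\alpha_{1.5}$ topological groups are $\alpha_1$.

We find the exact range of this phenomenon. It turns out that the amalgamating sequence need not contain a large part, or even an infinite part, of any of the given sequences.

\begin{defn}
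A \emph{rate} is a function $h\in\NN$ with $h(k)\ge k$ for all $k$.
An \emph{$h$-diagonal} is a set $\set{(n_k,m_k)}{k\in\N}$, where $n_k\to\infty$ and $k\le m_k\le h(k)$ for almost all $k$.
A pattern $\cA$ is \emph{bounded} if there is a rate $h$ such that every $A\in\cA$ with $A\as U_h$ contains an $h$-diagonal.
\end{defn}

A set $A\sub\N^2$ contains an $h$-diagonal if, and only if,
\begin{equation}\label{eq:diag}
\text{for each $j$, the set $A\sm K_j$ meets $\N\times[k,h(k)]$ for almost all $k$.}
\end{equation}
Indeed, assuming \eqref{eq:diag}, take $k_1<k_2<\cdots$ such that the condition for $j$ holds from $k_j$ on, and pick $(n_k,m_k)$ in $A\sm K_j$ when $k_j\le k<k_{j+1}$. The converse is clear.

Thus, the pattern of $\alpha_{1.5}$ is bounded, with $h(k)=k$.
The pattern ``infinitely many sections have positive lower density'' is bounded, with $h(k)=k^2$.
On the other hand, the pattern ``every section has upper density $1$'' is unbounded.

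Two more notions are needed for the main theorem.
For sets $F_m$, write $\lim_m F_m=z$ if each neighborhood of $z$ contains almost all of them.

\begin{defn}
A space $X$ is $\afin$ if, whenever $F_{nm}\sub X$ are finite sets with $\lim_m F_{nm}=z$ for every $n$, there are $m_1,m_2,\dots$ with $\lim_n F_{nm_n}=z$.
\end{defn}

This property lies between $\alpha_1$ and $\alpha_2$. It is closely related to the $\Omega$-Ramsey property of Clontz and Osipov \cite{CO}.

A space $X$ is \emph{rectifiable} (see \cite{Gu}) if it has a point $e$ and continuous binary operations $\cdot$ and $\backslash$ such that
\[
x\cdot(x\backslash y)=x\backslash(x\cdot y)=y\quad\text{and}\quad x\backslash x=e
\]
for all $x,y\in X$.
The map $y\mapsto x\cdot y$ is then a homeomorphism taking $e$ to $x$.
Topological groups are rectifiable, with $x\backslash y=x^{-1}y$, and so are topological loops.
For the cardinals $\fp\le\fb\le\fd\le\fc$, see \cite{Bl}. Martin's Axiom implies that $\fp=\fc$.

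\begin{thm}\label{main}
Let $\cA$ be a pattern.
\begin{enumerate}
\item If $\cA$ is bounded, then every $\alpha(\cA)$ topological group, and indeed every $\alpha(\cA)$ rectifiable space, is $\alpha_1$.
\item If $\cA$ is unbounded, and is analytic or coanalytic, then every $\afin$ space is $\alpha(\cA)$.
\item If $\cA$ is unbounded and $\fp=\fc$, then there is a set of reals $X$ such that the topological group $\Cp(X)$ is Fr\'echet--Urysohn and $\alpha(\cA)$, but not $\alpha_1$.
\end{enumerate}
\end{thm}

Item (1) weakens both hypotheses of the Tsaban--Zdomskyy Theorem, and item (3) shows that its condition on the pattern is optimal.
Item (2) shows that, for groups, no analytic or coanalytic pattern gives a property strictly between $\alpha_1$ and $\afin$.
We prove (1) now, (2) in Section~\ref{sec:gap}, and (3) in Section~\ref{sec:cp}.

Given a rate $h$, partition $\N$ into the intervals $I_i=[a_i,h(a_i)]$, where $a_1=1$ and $a_{i+1}=h(a_i)+1$.
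If $D$ is an $h$-diagonal, then
\begin{equation}\label{eq:int}
\text{for each $j$, the set $D$ meets $[j,\infty)\times I_i$ for almost all $i$.}
\end{equation}
Fix also a bijective enumeration $\N^2=\set{(j_i,r_i)}{i\in\N}$.
The first lemma uses no algebraic structure.

\begin{lem}\label{lem:diag}
Let $h$ witness that $\cA$ is bounded, and let $X$ be an $\alpha(\cA)$ space.
Then each sheaf in $X$ converges along an $h$-diagonal, and $X$ is $\alpha_2$.
\end{lem}

\begin{proof}
Let $(s_p)$ be a sheaf at $z$. If all neighborhoods of $z$ are cofinite, then it converges along $\N^2$.
Otherwise, take a neighborhood $V$ of $z$ with infinite complement, and $f\ge h$ with $s[U_f]\sub V$.
Replace the entries $s_p$, for $p\notin U_f$, by distinct points of $X\sm V$.
The result is a sheaf at $z$, so it converges along some $A\in\cA$.
Necessarily $A\as U_f\sub U_h$. Hence $A$ contains an $h$-diagonal, and the original sheaf converges along it.

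For the second assertion, let $S_j=\set{s_{jr}}{r\in\N}$.
Recursively, choose distinct points $y_{nm}$ such that
\[
y_{nm}\in S_{\min\{n,j_i\}}\qquad (m\in I_i).
\]
They form a sheaf, since $y_{nm}\in S_1\cup\dots\cup S_n$.
Let $D$ be an $h$-diagonal along which this sheaf converges.
By \eqref{eq:int}, the convergent set $y[D]$ has infinite intersection with each $S_j$.
\end{proof}

Next, we remove repetitions from an array.
Tsaban and Zdomskyy do this in a group by multiplying the entries by terms of a null sequence, and later cancelling these terms.
We follow their idea. In a rectifiable space the required cancellation is not available, and we use $\alpha_2$ in its place.

\begin{lem}\label{lem:pert}
Let $X$ be an $\alpha_2$ rectifiable space in which an injective sequence converges to $e$.
For each array $(x_p)$ at $e$, there is a sheaf $(y_p)$ at $e$ such that $(x_p)$ converges along every set along which $(y_p)$ converges.
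\end{lem}

\begin{proof}
Let $t_l\to e$ be injective, and put $w_{pl}=(x_p\cdot t_l)\backslash x_p$.
For each $p$, we have $\lim_l w_{pl}=x_p\backslash x_p=e$.

There are infinite sets $L_p\sub\N$ such that $(w_{pl})$ converges to $e$ along $\set{(p,l)}{l\in L_p}$.
Indeed, if $l\mapsto w_{pl}$ is constant on an infinite set, take this set as $L_p$; the constant value lies in every neighborhood of $e$.
The remaining sequences are finite-to-one. Thin them out to injective, pairwise disjoint sequences omitting $e$, and apply $\alpha_2$ if there are infinitely many of them.

Each map $l\mapsto x_p\cdot t_l$ is injective.
We can therefore choose, recursively, distinct numbers $l(p)\in L_p$ such that the points $y_p=x_p\cdot t_{l(p)}$ are distinct and different from $e$.
For each $n$, we have $\lim_m y_{nm}=e\cdot e=e$, so $(y_p)$ is a sheaf.
Finally,
\[
x_p=y_p\cdot w_{p\,l(p)},
\]
and the second factor converges to $e$ along all of $\N^2$.
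\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $X$ be an $\alpha(\cA)$ rectifiable space, and let $h$ witness that $\cA$ is bounded.
By homogeneity, it suffices to consider a sheaf $(s_{jr})$ at $e$.
For $m\in I_i$, put
\[
x_{nm}=\begin{cases} s_{j_ir_i} & \text{if } j_i\le n,\\ e & \text{otherwise.}\end{cases}
\]
For a fixed $n$, the entries other than $e$ come from the first $n$ sequences of the sheaf, and each of them is repeated finitely often.
Thus, $(x_{nm})$ is an array at $e$.
By Lemmas \ref{lem:diag} and~\ref{lem:pert}, it converges along an $h$-diagonal $D$.

It follows that $(s_{jr})$ converges along $A=\set{(j,r)}{s_{jr}\in x[D]}$.
Fix $j$. By \eqref{eq:int}, we have $s_{jr_i}\in x[D]$ for almost all $i$ with $j_i=j$. That is, $A_j$ is cofinite.
\end{proof}

\begin{cor}\label{cor:rate}
Let $h$ be any rate. For topological groups, and for all rectifiable spaces, the following properties are equivalent:
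\begin{enumerate}
\item $\alpha_1$;
\item $\alpha_{1.5}$;
\item each sheaf converges along a set with infinitely many sections of positive lower density;
\item each sheaf converges along an $h$-diagonal.
\end{enumerate}
\end{cor}

\begin{proof}
Each of the four patterns is bounded, and contains all sets $U_f$.
\end{proof}

If the upper bound $m_k\le h(k)$ is omitted, then item (4) becomes $\alpha_4$.
For $h(k)=k$, item (4) is a form of the property $\alpha_0$ of Bukovsk\'y and Hale\v{s}, which they proved equivalent to $\alpha_1$ for spaces $\Cp(X)$ \cite{BH}.

\section{Unbounded amalgamations}\label{sec:gap}

We prove Theorem~\ref{main}(2) by a category argument.
A \emph{condition} is a pair $(s,g)$, where $s\sub\N^2$ is finite and $g\in\NN$. Let
\[
[s,g]=\set{A}{s\sub A\sub s\cup U_g}.
\]
If $[s,f]$ and $[t,g]$ intersect, then their intersection is $[s\cup t,\max\{f,g\}]$.
Thus, these sets form a base for a topology $\tau$ on $P(\N^2)$. This is the topology of Mathias--Prikry forcing for the filter generated by the sets $U_g$, and it refines the Cantor topology.
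Observe that
\begin{equation}\label{eq:chain}
\text{if } [s_1,g_1]\supseteq[s_2,g_2]\supseteq\cdots,\text{ then }\bigcup_i s_i\in\bigcap_i[s_i,g_i].
\end{equation}
In this section, the words \emph{open}, \emph{dense} and \emph{meager} refer to $\tau$.

The first lemma is modeled on Talagrand's characterization of meager filters \cite{Ta}.

\begin{lem}\label{lem:meager}
Let $D_1\supseteq D_2\supseteq\cdots$ be dense open sets. There is a rate $h$ with the following property:
if $B\as U_h$ is disjoint from $\N\times[k,h(k)]$ for infinitely many $k$, then $B$ has a superset in $\bigcap_kD_k$.
\end{lem}

\begin{proof}
For each condition $(s,g)$ and each $k$, fix a condition $(s,g)^k=(t,g')$ with $[t,g']\sub[s,g]\cap D_k$.
Let $M=\{g_1,g_2,\dots\}\sub\NN$ contain the constant function $1$ and be closed under the countably many operations $g\mapsto g'$ so obtained.
Let $f$ be a rate that eventually dominates every member of $M$. Then $U_f\sm U_g$ is finite for each $g\in M$.
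Choose $h(k)\ge f(k)$ such that
\[
U_f\sm U_{g'}\sub\N\times[1,h(k)]
\]
whenever $(t,g')=(s,g)^k$ for some $s\sub[1,k)^2$ and $g\in\{g_1,\dots,g_k\}$.

Let $B$ be as in the statement. Suppose that $(s,g)$ is a condition with $g\in M$ and $B\sub s\cup U_g$.
There are arbitrarily large $k$ such that
\[
B\cap(\N\times[k,h(k)])=\emptyset,\qquad g\in\{g_1,\dots,g_k\},\qquad s\cup(B\sm U_f)\sub[1,k)^2.
\]
For such $k$, put $s'=s\cup(B\cap(\N\times[1,k)))$.
Since $n\le m$ for $(n,m)\in U_f$, we have $s'\sub[1,k)^2$.
Let $(t,g')=(s',g)^k$. Then $s'\sub t$ and $[t,g']\sub[s,g]\cap D_k$.
Each point of $B\sm s'$ lies in $U_f$ and has second coordinate above $h(k)$, so it lies in $U_{g'}$.
Hence $B\sub t\cup U_{g'}$, and $g'\in M$.

Iterate this step, starting with $(\emptyset,1)$ and using increasing values of $k$.
The union of the finite sets $t$ contains $B$. By \eqref{eq:chain}, it belongs to $\bigcap_kD_k$.
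\end{proof}

A family $\cN$ of finite subsets of $\N^2$ is a \emph{$\pi$-net} if each set $U_f$ contains a member of $\cN$.
In the terminology of \cite{GS}, these are the $\pi$-nets of finite sets at the vertex of the sequential fan.

\begin{lem}\label{lem:net}
Let $(x_p)$ be an array at a point $z$ of an $\afin$ space.
For each $\pi$-net $\cN$, there are $F_1,F_2,\dots\in\cN$ with $\lim_k x[F_k]=z$.
\end{lem}

\begin{proof}
Call a set $Z\sub\N^2$ \emph{good} if there are $F_k\in\cN$ with $\lim_k x[F_k\sm Z]=z$.
Every set containing a member of $\cN$ is good. We must show that $\emptyset$ is good.

Fix $Z$ and $j$, and put $Z_m=Z\cup(\{j\}\times[m,\infty))$.
We claim that if all sets $Z_m$ are good, then so is $Z$.
Let $(F_{mk})_{k\in\N}$ witness that $Z_m$ is good.
By $\afin$, there are $k_m$ with $\lim_m x[F_{mk_m}\sm Z_m]=z$.
Since also $\lim_m x[\{j\}\times[m,\infty)]=z$, we obtain $\lim_m x[F_{mk_m}\sm Z]=z$.

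If $\emptyset$ is not good, the claim allows us to choose $f(1),f(2),\dots$ in turn, so that none of the sets $U_f\cap K_j$ is good.
But $U_f$ contains a member of $\cN$. Being finite, this member is contained in some $U_f\cap K_j$, a contradiction.
\end{proof}

\begin{lem}\label{lem:generic}
Let $O$ be a nonempty open set, and let $D_1,D_2,\dots$ be dense open sets.
Each array in an $\afin$ space converges along some member of $O\cap\bigcap_iD_i$.
\end{lem}

\begin{proof}
Let $(x_p)$ be an array at $z$.
For a condition $c=(s,g)$ and $i\in\N$, let $\cN(c,i)$ consist of all finite sets $F$ such that
\[
[s\cup F,g']\sub[s,g]\cap D_i
\]
for some $g'$. For each such $F$, fix a suitable $g'$ and write $c(i,F)=(s\cup F,g')$.
The family $\cN(c,i)$ is a $\pi$-net: given $f$, take $[t,g']\sub[s,\max\{f,g\}]\cap D_i$; then $t\sm s$ belongs to $\cN(c,i)$ and is contained in $U_f$.

Take a condition $c_0=(s_0,g_0)$ with $[s_0,g_0]\sub O$.
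Let $Q$ be a countable set of conditions that contains $c_0$ and is closed under the operations $c\mapsto c(i,F)$.
Enumerate the families $\cN(c,i)$, for $c\in Q$ and $i\in\N$, as $\cN_1,\cN_2,\dots$.
By Lemma~\ref{lem:net} and one more application of $\afin$, there are $F_l\in\cN_l$ with $\lim_l x[F_l]=z$.
Thus, the array converges along $C=\bigcup_lF_l$.

Recursively, put $c_i=c_{i-1}(i,F)$ for some $F\in\cN(c_{i-1},i)$ with $F\sub C$.
By \eqref{eq:chain}, the union of the finite parts of the conditions $c_i$ belongs to $O\cap\bigcap_iD_i$. This union is contained in $s_0\cup C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Consider the patterns $\cA^j=\set{B}{B\cup K_j\in\cA}$, for $j\in\N$.
They are continuous preimages of $\cA$ in the Cantor topology, so they are analytic or coanalytic.
By Nikodym's Theorem, the sets with the Baire property in any topological space are closed under the Suslin operation \cite[29.14]{Ke}.
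As $\tau$ refines the Cantor topology, each $\cA^j$ has the Baire property with respect to $\tau$.

Assume that all families $\cA^j$ are meager. Take decreasing dense open sets $D_k$ whose intersection misses $\bigcup_j\cA^j$, and let $h$ be as in Lemma~\ref{lem:meager}.
Since $\cA$ is unbounded, some $A\in\cA$ with $A\as U_h$ contains no $h$-diagonal.
By \eqref{eq:diag}, there is $j$ such that the lemma applies to $B=A\sm K_j$.
Thus, $B$ has a superset outside $\cA^j$. This is impossible, since $B\in\cA^j$.

Hence some $\cA^j$ is nonmeager, and so it contains a set $O\cap\bigcap_iD_i$ as in Lemma~\ref{lem:generic}.
Each sheaf in an $\afin$ space therefore converges along some $B\in\cA^j$.
It also converges along $K_j$, and thus along the member $B\cup K_j$ of $\cA$.
\end{proof}

For groups, the hypothesis $\afin$ in Theorem~\ref{main}(2) cannot be weakened, since it is itself given by an unbounded Borel pattern.
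Let $\cD$ consist of the sets $A$ such that each section $A_n$ contains $[2^k,2^{k+1})$ for infinitely many $k$.

\begin{prop}\label{prop:D}
The pattern $\cD$ is unbounded. A rectifiable space is $\alpha(\cD)$ if, and only if, it is $\afin$.
\end{prop}

\begin{proof}
Let $h$ be a rate, and let the sequence $(n_i)$ take each value in $\N$ infinitely often.
Choose $k_i$ with $2^{k_i}\ge h(n_i)$ and $2^{k_{i+1}}>h(2^{k_i+1})$.
The set $\bigcup_i\{n_i\}\times[2^{k_i},2^{k_i+1})$ belongs to $\cD$, is contained in $U_h$, and violates \eqref{eq:diag}.
Thus $\cD$ is unbounded, and $\afin$ implies $\alpha(\cD)$ by Theorem~\ref{main}(2).

Conversely, let $X$ be rectifiable and $\alpha(\cD)$, and in particular $\alpha_2$.
Let $F_{nm}$ be finite sets with $\lim_mF_{nm}=e$.
If no injective sequence converges to $e$, then for each $n$, almost all sets $F_{nm}$ are contained in the intersection of the neighborhoods of $e$, and we are done.
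Otherwise, for each $n$ choose numbers $\mu(n,k)$, tending to infinity with $k$, such that $|F_{n\mu(n,k)}|\le2^k$ for almost all $k$.
For these $k$, let $(x_{nm}:2^k\le m<2^{k+1})$ list $F_{n\mu(n,k)}$, padded with copies of $e$. Let all other entries be $e$.
By Lemma~\ref{lem:pert}, this array converges along some $A\in\cD$.
For each $n$, choose a large enough $k_n$ with $[2^{k_n},2^{k_n+1})\sub A_n$. Then $\lim_nF_{n\mu(n,k_n)}=e$.
\end{proof}

\begin{cor}\label{cor:exact}
The following assertions are equivalent:
\begin{enumerate}
\item Some $\afin$ topological group is not $\alpha_1$.
\item For each analytic or coanalytic pattern $\cA$, all $\alpha(\cA)$ topological groups are $\alpha_1$ if, and only if, $\cA$ is bounded.\qed
\end{enumerate}
\end{cor}

\section{Amalgamations in function spaces}\label{sec:cp}

In this section, $X$ is a nonempty Tychonoff space.
For spaces $\Cp(X)$, a number of individual amalgamation properties are known to coincide with $\alpha_1$ or with $\alpha_2$ \cite{Sc,BH,Sa,TZ,CO}.
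We show that this is so for all nontrivial analytic and coanalytic patterns.
The following lemma is Scheepers's pullback argument \cite{Sc}, in the form for finite sets used by Clontz and Osipov \cite{CO}.

\begin{lem}\label{lem:pull}
If $\Cp(X)$ is $\alpha_4$, then it is $\afin$.
\end{lem}

\begin{proof}
Let $F_{nm}$ be finite sets with $\lim_mF_{nm}=0$. For suitable constants $0<\varepsilon_{nm}<1/m$, the functions
\[
v_{nm}=\varepsilon_{nm}+\sum_{j\le n}\ \sum_{u\in F_{jm}}|u|
\]
form a sheaf at $0$. By $\alpha_4$, there are $0=n_0<n_1<n_2<\cdots$ and $m_1,m_2,\dots$ with $v_{n_km_k}\to0$.
For $n_{k-1}<j\le n_k$, select the set $F_{jm_k}$.
\end{proof}

\begin{thm}\label{thm:cp}
Let $\cA$ be an analytic or coanalytic pattern. Within the class of spaces $\Cp(X)$:
\begin{enumerate}
\item If $\cA$ is bounded, then $\alpha(\cA)$ never holds, or it is equivalent to $\alpha_1$.
\item If $\cA$ is unbounded, then $\alpha(\cA)$ always holds, or it is equivalent to $\alpha_2$.
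\end{enumerate}
\end{thm}

\begin{proof}
(1) If each set $U_f$ almost contains a member of $\cA$, then $\alpha_1$ implies $\alpha(\cA)$, and Theorem~\ref{main}(1) gives the converse.
Otherwise, take $f$ for which this fails. Then $\alpha(\cA)$ fails for any sheaf at $0$ of constant functions whose entries outside $U_f$ are greater than $1$.

(2) If some $K_j$ belongs to $\cA$, then every space is $\alpha(\cA)$.
Otherwise, $\alpha(\cA)$ implies $\alpha_4$.
By Lemma~\ref{lem:pull}, the properties $\alpha_4$, $\alpha_2$ and $\afin$ coincide, and by Theorem~\ref{main}(2) they imply $\alpha(\cA)$.
\end{proof}

We turn to the examples.
Let $\Fin$ be the family of finite subsets of $\N$, and let $R(n)$ denote the $n$th element of an infinite set $R\sub\N$.
By an \emph{unbounded tower} we mean a bijectively enumerated family $T=\set{R_\xi}{\xi<\fb}$ of infinite subsets of $\N$ such that $R_\eta\as R_\xi$ for $\xi<\eta$, and no function eventually dominates all of the functions $n\mapsto R_\xi(n)$.
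Such towers exist if $\fp=\fb$, and also if $\fb<\fd$ \cite[Section~2]{MT}.
Consider the following subspaces of the Cantor space $P(\N)$:
\[
X_T=\Fin\cup T,\qquad X_\xi=\Fin\cup\set{R_\eta}{\eta<\xi}.
\]
It is known that $\Cp(X_T)$ is $\alpha_2$ but not $\alpha_1$ \cite{Sc,MT}. We strengthen both assertions, using two standard observations.

\begin{itemize}
\item[(a)] If $J_m$ are finite intervals with $\min J_m\to\infty$, then some member of $T$ is disjoint from infinitely many of them.
Otherwise, after passing to a subsequence of disjoint intervals in increasing order, each $R\in T$ satisfies $R(n)\le\max J_{2n}$ for almost all $n$.
\item[(b)] Let $|Y|<\fb$, and let $v_{nm}\colon Y\to[0,\infty]$ satisfy $\lim_mv_{nm}(y)=0$ for all $n$ and $y$.
Then $(v_{nm})$ converges pointwise to $0$ along some $U_f$.
Indeed, choose $f_y$ with $v_{nm}(y)<1/n$ for $m\ge f_y(n)$, and let $f$ eventually dominate each $f_y$.
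\end{itemize}

Let $\cA_T$ be the pattern of all sets $A$ for which there is $R\in T$ with $R\as A_n$ for all $n$.
The property $\alpha(\cA_T)$ lies between $\alpha_1$ and $\alpha_2$.

\begin{lem}\label{lem:notone}
For each unbounded tower $T$, the space $\Cp(X_T)$ is not $\alpha(\cA_T)$. In particular, it is not $\alpha_1$.
\end{lem}

\begin{proof}
For $m\ge n$, let $u_{nm}(x)$ be $1$ if $m$ is the $n$th element of $x$, and $0$ otherwise.
For $m<n$, let the functions $u_{nm}$ be distinct constants greater than $1$. This is a sheaf at $0$.
Assume that it converges along a set $A$ with $R_\xi\as A_n$ for all $n$.
Choose $g$ with $R_\xi\sm[1,g(n))\sub A_n$.
Let $\eta\ge\xi$. For almost all $n$, we have $R_\eta(n)\in R_\xi$ and, by convergence at the point $R_\eta$, also $R_\eta(n)\notin A_n$.
Thus, $R_\eta(n)<g(n)$ for almost all $n$.
As fewer than $\fb$ members of $T$ precede $R_\xi$, the tower is bounded, a contradiction.
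\end{proof}

For $u\in\Cp(\Fin)$ and $x\sub\N$, put $\bar u(x)=\limsup_l|u(x\cap[1,l])|$.
If $u$ extends continuously to $\Fin\cup\{x\}$, then $\bar u(x)$ is the absolute value of the extension at $x$.
The next lemma is a version, for functions, of a lemma of Galvin and Miller \cite[Lemma~1.2]{GM}.

\begin{lem}\label{lem:GM}
Let $P$ be countably infinite, and let $(u_p)_{p\in P}$ converge to $0$ in $\Cp(\Fin)$ along $P$.
There are finite intervals $J_p$, with $\min J_p\to\infty$ along $P$, such that for almost all $p$,
\begin{equation}\label{eq:GM}
\bar u_p(x)\le 1/\min J_p\quad\text{for every $x\sub\N$ disjoint from $J_p$.}
\end{equation}
\end{lem}

\begin{proof}
Choose $l_p\to\infty$ so slowly that, for almost all $p$, we have $|u_p(s)|<1/l_p$ for all $s\sub[1,l_p)$.
For such $p$, continuity at these finitely many points $s$ gives $l_p'\ge l_p$ such that $|u_p(t)|<1/l_p$ for every finite $t$ disjoint from $[l_p,l_p']$.
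Let $J_p=[l_p,l_p']$, and choose the remaining intervals arbitrarily.
\end{proof}

In each inning of the game $\agame(G,e)$ of Tsaban and Zdomskyy, ONE plays a countably infinite set converging to $e$, and TWO selects an infinite subset of it.
TWO wins if the union of the selected sets converges to $e$.
In their chain of implications, the nonexistence of a winning strategy for ONE comes immediately after $\alpha_{1.5}$.
They ask whether a group with this property can fail to be $\alpha_1$, in ZFC or consistently \cite[Problem~4.1(5)]{TZ}.

\begin{thm}\label{thm:game}
For each unbounded tower $T$, ONE has no winning strategy in the game $\agame(\Cp(X_T),0)$, although $\Cp(X_T)$ is not $\alpha_1$.
\end{thm}

\begin{proof}
For each possible move $S$ of ONE, apply Lemma~\ref{lem:GM} to the restrictions of its members to $\Fin$.
By (a), we can fix an infinite set $S'\sub S$ whose intervals satisfy \eqref{eq:GM} and are all disjoint from one member of $T$.

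Fix a strategy for ONE. We use the counting argument of \cite[Section~2]{TZ}, attributed there to Scheepers.
If TWO always answers $S$ by a cofinite subset of $S'$, then only countably many moves $S_1,S_2,\dots$ of ONE can occur.
Enumerate $S_n'=\set{u_{nm}}{m\in\N}$ bijectively, and let $J_{nm}$ be the corresponding intervals.
Since $\fb$ has uncountable cofinality, there is $\xi<\fb$ such that, for each $n$, the set $R_\xi$ is disjoint from almost all $J_{nm}$.
By (b), there is $f$ such that $(u_{nm})$ converges to $0$ along $U_f$ at every point of $X_\xi$.
Increasing $f$, we may assume that $\min J_{nm}\ge n$ and $R_\xi\cap J_{nm}=\emptyset$ for all $(n,m)\in U_f$.

Now $\min J_p\to\infty$ along $U_f$. Hence, for $\eta\ge\xi$, the set $R_\eta$ is disjoint from $J_p$ for almost all $p\in U_f$.
By \eqref{eq:GM}, the array converges along $U_f$ at the point $R_\eta$, too.
Thus, TWO defeats the strategy by answering $S_n$ with $\set{u_{nm}}{m\ge f(n)}$.
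The last assertion is Lemma~\ref{lem:notone}.
\end{proof}

In particular, $\Cp(X_T)$ is $\alpha_2$, and hence $\afin$. So the assertions of Corollary~\ref{cor:exact} hold if $\fp=\fb$ or $\fb<\fd$, and a single group then serves as a counterexample for all unbounded analytic and coanalytic patterns.
For an arbitrary pattern, we adapt the tower to the pattern.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
We have $\fp=\fb=\fc$.
Enumerate $\NN=\set{g_\xi}{\xi<\fc}$, and enumerate in order type $\fc$ all arrays at $0$ in $\Cp(\Fin)$.
We construct the sets $R_\xi$ by recursion.

At stage $\xi$, let $(u_{nm})$ be the $\xi$th array, and let $R$ be an infinite set with $R\as R_\eta$ for all $\eta<\xi$. The set
\[
Y_\xi=\set{y\in X_\xi}{\textstyle\lim_m\bar u_{nm}(y)=0\text{ for all }n}
\]
contains $\Fin$ and has cardinality less than $\fb$.
By (b), there is a rate $f$ such that $(\bar u_p)$ converges to $0$ along $U_f$ at every point of $Y_\xi$.
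Apply Lemma~\ref{lem:GM} with $P=U_f$, to obtain intervals $J_p$.

For each $k$, only finitely many pairs $(n,m)\in U_f$ have $m<k$.
Choose $r_k\in R$, with $r_k\ge k$, above the intervals of all these pairs.
Then choose $h(k)\ge f(k)$ such that $\min J_{nm}>r_k$ whenever $(n,m)\in U_f$ and $m>h(k)$. Thus,
\[
r_k\notin J_{nm}\quad\text{for all $(n,m)\in U_f$ with $m\notin[k,h(k)]$.}
\]
As $\cA$ is unbounded, \eqref{eq:diag} provides $A\in\cA$ with $A\as U_h\sub U_f$, a number $j$, and an infinite set $E\sub\N$, such that $A\sm K_j$ is disjoint from $\N\times[k,h(k)]$ for all $k\in E$.
Let $R_\xi$ be an infinite subset of $\set{r_k}{k\in E}$ such that $R\sm R_\xi$ is infinite and $R_\xi(n)>g_\xi(n)$ for all $n$. Then
\begin{equation}\label{eq:avoid}
R_\xi\cap J_p=\emptyset\quad\text{for all } p\in(A\cap U_f)\sm K_j.
\end{equation}

The resulting family $T$ is an unbounded tower of cardinality $\fp$.
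Orenshtein and Tsaban \cite[Section~3]{OT} proved that $X_T$ is a $\gamma$-set for every such tower.
By the Gerlits--Nagy Theorem \cite{GN}, this is equivalent to $\Cp(X_T)$ being Fr\'echet--Urysohn.
By Lemma~\ref{lem:notone}, this space is not $\alpha_1$.

Let $(u_p)$ be a sheaf at $0$ in $\Cp(X_T)$. Its restriction to $\Fin$ was considered at some stage $\xi$; we use the notation of that stage.
By continuity, $\bar u_p=|u_p|$ on $X_T$, and so $Y_\xi=X_\xi$.
Since $A\as U_f$, the sheaf converges along $A$ at every point of $X_\xi$.
Let $\eta\ge\xi$. As $R_\eta\as R_\xi$ and $\min J_p\to\infty$, it follows from \eqref{eq:avoid} and \eqref{eq:GM} that $u_p(R_\eta)\to0$ along $(A\cap U_f)\sm K_j$.
The same is true along $K_j$, and $A\sm U_f$ is finite.
Thus, the sheaf converges along $A$ at every point of $X_T$.
\end{proof}

The definability hypothesis in Theorems \ref{main}(2) and~\ref{thm:cp} cannot be omitted.

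\begin{cor}
Assume that $\fp=\fc$, and let $T$ be an unbounded tower. For spaces $\Cp(X)$, the property $\alpha(\cA_T)$ lies strictly between $\alpha_1$ and $\alpha_2$.
\end{cor}

\begin{proof}
Given a rate $h$, use (a) to find $R\in T$ disjoint from $[k,h(k)]$ for infinitely many $k$.
The set $(\N\times R)\cap U_h$ belongs to $\cA_T$ and contains no $h$-diagonal.
Thus, $\cA_T$ is unbounded, and $\alpha(\cA_T)$ does not imply $\alpha_1$ by Theorem~\ref{main}(3).
The space $\Cp(X_T)$ is $\alpha_2$ but not $\alpha(\cA_T)$.
\end{proof}

\section{Amalgamations in paratopological groups}

By Theorem~\ref{main}(1), associativity is not needed for the Tsaban--Zdomskyy Theorem. Continuity of the inversion, in contrast, cannot be dropped.
A \emph{paratopological group} is a group with a topology that makes its multiplication jointly continuous.

\begin{thm}
Assume that $\fp=\fc$. There is a countable, Hausdorff, zero-dimensional Abelian paratopological group that is $\alpha_{1.5}$ but not $\alpha_1$.
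\end{thm}

\begin{proof}
Since $\fb=\fc$, there are functions $\varphi_\xi\in\NN$, for $\xi<\fc$, such that $\varphi_\xi(i)>i$ for all $i$, and each member of $\NN$ is eventually dominated by $\varphi_\xi$ for all large enough $\xi$.
Partition $\N$ into infinite sets $C_1,C_2,\dots$.
The sets that almost contain almost all $C_n$ form a free filter. Extend it to an ultrafilter $\cW=\set{W_\xi}{\xi<\fc}$.
Using $\fp=\fc$, choose infinite sets $N_\xi$ with $N_\xi\as W_\eta$ for all $\eta\le\xi$, and $N_\xi\as\N\sm C_n$ for all $n$.

Let $G$ be the free Abelian group with basis $v_1,v_2,\dots$, and let $P_k$ be the submonoid generated by $\set{v_i}{i\ge k}$. Put
\[
B_\xi=\bigcup_{i\in N_\xi}\bigl(v_i+P_{\varphi_\xi(i)}\bigr).
\]
If $a,b\in P_1$ and $a+b\in B_\xi$, then $a\in B_\xi$ or $b\in B_\xi$.
Hence the sets $P_k\sm\bigcup_{\xi\in F}B_\xi$, for $k\in\N$ and finite $F\sub\fc$, are submonoids.
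They are closed under finite intersections, so their translates form a base for a paratopological group topology, in which they are a base at $0$.
The coordinate functions are locally constant. Thus, $G$ is Hausdorff and each $P_k$ is closed.
Each $B_\xi$ is open, so the basic sets are clopen.
An infinite set converges to $0$ exactly when it is almost contained in each $P_k$ and has finite intersection with each $B_\xi$.

We have $v_i\in B_\xi$ if, and only if, $i\in N_\xi$. Therefore, each set $\set{v_i}{i\in C_n}$ converges to $0$.
If $W$ almost contains all $C_n$, then $W=W_\xi$ for some $\xi$, and $\set{v_i}{i\in W}$ has infinite intersection with $B_\xi$.
Thus, $G$ is not $\alpha_1$.

Let $S_1,S_2,\dots$ be disjoint infinite sets converging to $0$. Removing finite subsets, assume that $S_n\sub P_n$.
Keeping only the even indices or only the odd ones, we may assume that the union $S$ of the remaining sets satisfies $\set{i}{v_i\in S}\notin\cW$.
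For each $i$, the set $S\sm P_{i+1}$ is finite. Let $\psi(i)$ exceed the indices of all basis elements occurring in its members.
The set $S\cap(v_i+P_{\varphi_\xi(i)})$ is contained in $S\sm P_{i+1}$. So it is finite, and is contained in $\{v_i\}$ when $\varphi_\xi(i)\ge\psi(i)$.

There is $\xi_0<\fc$ such that, for all $\xi\ge\xi_0$, the function $\varphi_\xi$ eventually dominates $\psi$, and $v_i\notin S$ for almost all $i\in N_\xi$.
For these $\xi$, the set $S\cap B_\xi$ is finite.
All sets $S_n\cap B_\xi$ are finite and $|\xi_0|<\fb$, so we can remove a further finite subset from each $S_n$ in such a way that each $B_\xi$ with $\xi<\xi_0$ meets only finitely many of them.
What remains of $S$ converges to $0$, and almost contains infinitely many of the given sets.
\end{proof}

\section{Closing remarks and open problems}

For topological groups, the analytic and coanalytic patterns fall into two classes:
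\[
\alpha(\cA)\Rightarrow\alpha_1\quad(\cA\text{ bounded}),\qquad\qquad
\alpha_1\Rightarrow\afin\Rightarrow\alpha(\cA)\quad(\cA\text{ unbounded}).
\]
These implications are theorems of ZFC. Definability was used only to ensure that the families $\cA^j$ have the Baire property with respect to $\tau$.

Our counterexamples use hypotheses beyond ZFC, and some such hypothesis is unavoidable: Dow \cite{Do} proved that every $\alpha_2$ space is $\alpha_1$ in the Laver model, and the pattern of $\alpha_2$ is unbounded.
For analytic and coanalytic patterns, Corollary~\ref{cor:exact} identifies the exact hypothesis. For arbitrary patterns we do not know it.

\begin{prob}
Does Theorem~\ref{main}(3) remain true with $\fp=\fb$ in place of $\fp=\fc$?
\end{prob}

The proof of Theorem~\ref{thm:cp} uses the order structure of $\Cp(X)$, through Lemma~\ref{lem:pull}.

\begin{prob}
Which unbounded Borel patterns $\cA$ are such that, provably, every $\alpha(\cA)$ topological group is $\afin$?
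\end{prob}

\end{document}
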